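\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Poi}{\mathcal P}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Uniform minimality and interpolation]{A short proof of the
Amar--Hartmann interpolation theorem in backward shift invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amar and Hartmann showed, using random signs and Khinchin's inequalities,
that uniform minimality of reproducing kernels in a backward shift
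invariant subspace leads to interpolation in a larger such space. We obtain
their main theorem by integrating one inequality between numbers, itself a
consequence of Cauchy--Schwarz. Their application to singular inner
functions follows from one use of H\"older's inequality and Carleson's
embedding theorem. This second argument needs neither the one-component
hypothesis nor the restriction $p\le2$, and its constants are good enough
to show that the exponent $p$ need not be lowered at all.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a sequence of distinct points of the unit disk $\DD$, and let
$B_a$ be the Blaschke product with zeros $S\setminus\{a\}$. By Carleson's
theorem \cite{Ca}, every bounded function on $S$ extends to an element of
$H^\infty$ exactly when
\begin{equation}\label{C}
 \inf_{a\in S}|B_a(a)|>0 .
\end{equation}
Shapiro and Shields \cite{SS} found that the same condition governs
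interpolation in $H^p$. In terms of the kernels $k_a(z)=(1-\bar az)^{-1}$,
suitably normalized, \eqref{C} expresses uniform minimality and
interpolation expresses unconditionality. In Hardy spaces these two
properties therefore coincide.

They differ in the backward shift invariant spaces
$K^p_I=H^p\cap I\overline{H^p_0}$, where $I$ is inner. For
$I(z)=\exp\frac{z+1}{z-1}$ the space $K^2_I$ is a copy of a Paley--Wiener
space, and there a uniformly minimal family of kernels need not be
unconditional \cite{ScS}. Amar and Hartmann \cite{AH} recovered
interpolation by enlarging the space in two ways: they replace $I$ by a
multiple $J=IE$, and $p$ by some $s<p$. Their main result,
\cite[Theorem 4.5]{AH}, is Theorem \ref{main} below, and our purpose is to
give it a simpler proof. They illustrate it with singular inner functions,
for which we prove the following stronger statement. (The terms are
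defined in Section \ref{prelim}.)

\begin{theorem}\label{sample}
Let $I$ be a singular inner function, $1<p<\infty$, $\eps>0$ and
$J=I^{1+\eps}$. Assume that $\sup_{a\in S}|I(a)|<1$ and that
$(k^I_a/\|k^I_a\|_{p'})_{a\in S}$ is uniformly minimal in $K^{p'}_I$.
\begin{itemize}
\item[(a)] For $1\le s\le p$, the sequence $S$ is interpolating for
$K^s_J$. If $s<p$, there is a bounded linear interpolation operator.
\item[(b)] For $1<s\le p$, the family $(k^J_a/\|k^J_a\|_{s'})_{a\in S}$ in
$K^{s'}_J$ is equivalent to the canonical basis of $\ell^{s'}$. In
particular it is unconditional.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{AH} it is assumed in addition that $I$ is
one-component, that $p\le2$ and that $s<p$; see also Remark
\ref{misprint}. Enlarging only the inner function is described there as a
difficult problem. Gaunard \cite{Gau} treated it for Paley--Wiener spaces,
and we have not found the case $s=p$ of Theorem \ref{sample} in the
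literature.

The proof in \cite{AH} follows the method of \cite{Am1}. It writes the
interpolating function as the expectation of a product of two random sums,
applies Khinchin's inequalities to each factor, and treats several ranges
of exponents separately. We keep the interpolating function and replace
this whole estimate by Lemma \ref{numbers}. The closest earlier argument
is Amar's proof for Hardy spaces of the ball \cite{Am2}. It already avoids
random signs, using H\"older's inequality in the sum and then in the
integral, followed by a balayage theorem from \cite{AB}. Lemma
\ref{numbers} is a variant of these H\"older steps, and that idea is
Amar's. Our observation is that for $p\le 2$ they collapse to one pointwise
inequality, whose two terms integrate exactly to two of the hypotheses of
the theorem.

For Theorem \ref{sample} we argue on the dual side and dominate each
coefficient by a Poisson integral. This requires no splitting of the data,
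no balayage theorem, no theory of one-component functions and no theory of
unconditional bases. The case $s=p$ then follows from Shneiberg's
stability argument \cite{Sh}, which we include.

Section \ref{prelim} fixes the notation and states the classical facts
used. Section \ref{secmain} proves the main theorem, and Section
\ref{secsing}, which is independent of it, proves Theorem \ref{sample}.
Section \ref{sechyp} comments on the hypotheses. Subsection \ref{secend}
and Section \ref{sechyp} are not needed for the results of \cite{AH}.

\section{Preliminaries}\label{prelim}

Let $m$ be normalized Lebesgue measure on $\T$ and
$\langle f,g\rangle=\int f\bar g\,dm$. We write $\|\cdot\|_r$ for the norm
of $L^r(m)$ or of $\ell^r=\ell^r(S)$, and $r'$ for the conjugate exponent.
Inner functions are nonconstant. Constants implied by $\lesssim$ and
$\simeq$ do not depend on the point $a$, nor on the functions and
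coefficients being estimated.

\subsection{Reproducing kernels and interpolation}

For an inner function $\Theta$ and $1\le r\le\infty$, the space
$K^r_\Theta=H^r\cap\Theta\overline{H^r_0}$ is closed in $H^r$; here
$H^r_0=zH^r$. The kernel
\[
 k^\Theta_a(z)=\frac{1-\overline{\Theta(a)}\Theta(z)}{1-\bar az}
\]
belongs to $K^\infty_\Theta$, and $f(a)=\langle f,k^\Theta_a\rangle$ for
$f\in K^1_\Theta$. Let $P_+$ be the Riesz projection. By M.~Riesz's
theorem, $P_\Theta=P_+-\Theta P_+\overline\Theta$ maps $L^r$ onto
$K^r_\Theta$ for $1<r<\infty$, with norm locally bounded in $r$. It
satisfies $(P_\Theta h)(a)=\langle h,k^\Theta_a\rangle$. Since
$\overline{IE}fg=(\bar If)(\bar Eg)$, we have
\begin{equation}\label{product}
 f\in K^r_I,\ g\in K^\infty_E\quad\Longrightarrow\quad fg\in K^r_{IE}.
\end{equation}

A family of unit vectors is \emph{uniformly minimal} if the distance from
each vector to the span of the others is bounded below. Let $1<p<\infty$.
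By the Hahn--Banach theorem, followed by $P_I$, the family
$(k^I_a/\|k^I_a\|_{p'})_{a\in S}$ is uniformly minimal in $K^{p'}_I$ if
and only if there are $\rho_a\in K^p_I$ with
\begin{equation}\label{dual}
 \rho_a(b)=\delta_{ab}\|k^I_a\|_{p'}\quad(a,b\in S),\qquad
 \sup_{a\in S}\|\rho_a\|_p<\infty .
\end{equation}
One then calls $S$ \emph{dual bounded} in $K^p_I$.

\begin{definition}
The sequence $S$ is \emph{interpolating} for $K^s_J$ if for each
$\nu\in\ell^s$ some $f\in K^s_J$ satisfies $f(a)=\nu_a\|k^J_a\|_{s'}$ for
all $a\in S$. A map $\nu\mapsto f$ is an \emph{interpolation operator}.
\end{definition}

\subsection{Carleson measures}

The following notion is the one used in \cite{AH}.

\begin{definition}
Let $2\le q<\infty$. The sequence $S$ is \emph{weakly $q$-Carleson} in
$K^q_E$ if
\begin{equation}\label{weak}
 \int_\T\Big(\sum_{a\in S}|\mu_a|^2
 \frac{|k^E_a|^2}{\|k^E_a\|_q^2}\Big)^{q/2}dm
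 \lesssim\sum_{a\in S}|\mu_a|^q,\qquad\mu\in\ell^q .
\end{equation}
\end{definition}

The rest of this subsection is used only in Section \ref{secsing}. Put
$d_a=1-|a|^2$ and $\tau=\sum_{a\in S}d_a\delta_a$, and write
$\|\cdot\|_{r,\tau}$ for the norm of $L^r(\tau)$. Let
$\Poi h(a)=\int h\,d_a|k_a|^2\,dm$ be the Poisson integral. If \eqref{C}
holds, then $\tau$ is a Carleson measure, and so there is $C_0\ge1$ with
\[
 \tau\{|\Poi h|>\lambda\}\le C_0\|h\|_1/\lambda,
 \qquad h\in L^1,\ \lambda>0
\]
(see \cite[Theorems VII.1.1 and I.5.6]{Ga}). Apply this to the part of $h$
where $|h|>\lambda/2$ and integrate in $\lambda$. This gives
$\|\Poi h\|_{t,\tau}^t\le2^tC_0t'\|h\|_t^t$ for $1<t<\infty$, and hence
Carleson's embedding in the form
\begin{equation}\label{embed}
 \|\Poi h\|_{t,\tau}\le2C_0\,t'\,\|h\|_t,\qquad1<t\le\infty .
\end{equation}

\section{The main result}\label{secmain}

An inner function $E$ is \emph{one-component} if $\{z\in\DD:|E(z)|<\eta\}$
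is connected for some $\eta\in(0,1)$. As in \cite{AH}, the following
estimate serves to check a normalization.

\begin{theorem*}[Aleksandrov \cite{Al}]
If $E$ is one-component and $1<r\le\infty$, then
\begin{equation}\label{aleks}
 \|k^E_a\|_r\simeq k^E_a(a)^{1/r'},\qquad a\in\DD .
\end{equation}
\end{theorem*}

The norm estimate will come from the next lemma.

\begin{lemma}\label{numbers}
Let $0<p\le2$, $0<q<\infty$ and $1/s=1/p+1/q$. For finitely many numbers
$x_a,y_a\ge0$,
\[
 \Big(\sum_ax_ay_a\Big)^s\le\sum_ax_a^p+\Big(\sum_ay_a^2\Big)^{q/2}.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $Z$. Then $\|x\|_2\le\|x\|_p\le Z^{1/p}$ and
$\|y\|_2\le Z^{1/q}$, so $\sum x_ay_a\le Z^{1/s}$ by the Cauchy--Schwarz
inequality.
\end{proof}

\begin{theorem}[Amar--Hartmann]\label{main}
Let $I$ and $E$ be inner, with $E$ one-component, and let $J=IE$. Let
$1\le s<p\le2$ and $1/s=1/p+1/q$. Assume that
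\begin{itemize}
\item[(i)] $S$ is dual bounded in $K^p_I$;
\item[(ii)] $\|k^J_a\|_{s'}\simeq
 \|k^E_a\|_{s'}\|k^I_a\|_{p'}/\|k^E_a\|_{p'}$ for $a\in S$;
\item[(iii)] $S$ is weakly $q$-Carleson in $K^q_E$.
\end{itemize}
Then $S$ is interpolating for $K^s_J$, with a bounded linear interpolation
operator.
\end{theorem}

In \cite{AH} both $I$ and $E$ are one-component. This is assumed in Lemma
4.2 there, to which the theorem is reduced, although the statement of the
theorem does not repeat it. We need it only for $E$, and Remark
\ref{example} shows that it cannot be omitted altogether. Note that
$q\ge p'\ge2$.

\begin{proof}
Take $\rho_a$ as in \eqref{dual} and put $g_a=k^E_a/\|k^E_a\|_q$. For
finitely supported $\nu$ let
\[
 T\nu=\sum_{a\in S}c_a\nu_a\rho_ag_a,\qquad
 c_a=\frac{\|k^J_a\|_{s'}}{\rho_a(a)g_a(a)} .
\]
Then $T\nu\in K^p_J\subset K^s_J$ by \eqref{product}, and
$T\nu(a)=\nu_a\|k^J_a\|_{s'}$ on $S$. By (ii) and \eqref{aleks},
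\[
 c_a\simeq\frac{\|k^E_a\|_{s'}\|k^E_a\|_q}{\|k^E_a\|_{p'}\,k^E_a(a)}
 \simeq k^E_a(a)^{\frac1s+\frac1{q'}-\frac1p-1}=1 .
\]
At almost every point of $\T$, Lemma \ref{numbers} with
$x_a=|\nu_a|^{s/p}|\rho_a|$ and $y_a=|\nu_a|^{s/q}|g_a|$ therefore gives
\[
 |T\nu|^s\lesssim\sum_a|\nu_a|^s|\rho_a|^p
 +\Big(\sum_a|\nu_a|^{2s/q}|g_a|^2\Big)^{q/2}.
\]
The integral of the first term is $\lesssim\|\nu\|_s^s$ by (i). So is that
of the second, by \eqref{weak} with $\mu_a=|\nu_a|^{s/q}$. Hence $T$
extends to a bounded operator from $\ell^s$ to $K^s_J$. The extension
still interpolates, because point evaluations are continuous.
\end{proof}

\section{Singular inner functions}\label{secsing}

In this section the hypotheses of Theorem \ref{sample} are in force. Put
$E=I^{\eps/2}$, so that $J=IE^2$. For $\Theta\in\{I,E,J\}$ we have
$\sup_S|\Theta|<1$. Thus $|k^\Theta_a|\simeq|k_a|$ pointwise for $a\in S$,
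and
\begin{equation}\label{norms}
 \|k^\Theta_a\|_{r'}\simeq\|k_a\|_{r'}\simeq d_a^{-1/r},
 \qquad1\le r<\infty .
\end{equation}
For a finitely supported function $c$ on $S$ let
\[
 Ac=\sum_{a\in S}d_ac_ak^J_a .
\]
By \eqref{norms}, assertion (a) asks us to interpolate every
$v\in L^s(\tau)$ by a function in $K^s_J$, and (b) says that
$\|Ac\|_{s'}\simeq\|c\|_{s',\tau}$.

\subsection{The case $s<p$}

\begin{lemma}\label{poisson}
The sequence $S$ satisfies \eqref{C}. Moreover there are $f_a\in K^p_J$,
with $f_a(b)=\delta_{ab}$ on $S$, such that the coefficients
$\Lambda F(a)=\langle F,f_a\rangle/d_a$ satisfy
\[
 |\Lambda F(a)|^{p'}\lesssim\Poi\big(|F|^{p'}\big)(a),
 \qquad F\in L^{p'},\ a\in S .
\]
\end{lemma}

\begin{proof}
Let $\vp_a=\rho_a/\rho_a(a)$, so that $\|\vp_a\|_p\lesssim d_a^{1/p}$ by
\eqref{dual} and \eqref{norms}. The function $\vp_a/B_a$ lies in $H^p$ and
has the same norm. Evaluating it at $a$ gives
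$1/|B_a(a)|\le\|\vp_a\|_p\|k_a\|_{p'}\lesssim1$, which is \eqref{C}.

Put $g_a=(k^E_a/k^E_a(a))^2$ and $f_a=\vp_ag_a$. Then $f_a(b)=\delta_{ab}$,
and $f_a\in K^p_J$ by \eqref{product}. On $\T$ we have
$|g_a|\lesssim d_a^2|k_a|^2\le4$, and therefore also
$|g_a|^{p'}\lesssim d_a^2|k_a|^2$. By H\"older's inequality,
\[
 |\Lambda F(a)|^{p'}\le d_a^{-p'}\|\vp_a\|_p^{p'}\int|Fg_a|^{p'}dm
 \lesssim\int|F|^{p'}d_a|k_a|^2\,dm .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sample} for $s<p$]
Let $1/q=1/s-1/p$. Combine the lemma with \eqref{embed} for $t=s'/p'$,
whose conjugate exponent is $q/p'$. We get
\begin{equation}\label{Lambda}
 \|\Lambda F\|_{s',\tau}\le Cq^{1/p'}\|F\|_{s'},
\end{equation}
with $C$ independent of $s\in[1,p)$.

For finitely supported $v$, the function $Tv=\sum v_af_a\in K^s_J$ equals
$v$ on $S$, and $\langle F,Tv\rangle=\int\Lambda F\,\bar v\,d\tau$. So
$\|Tv\|_s\le Cq^{1/p'}\|v\|_{s,\tau}$, and (a) follows by extending $T$ to
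$L^s(\tau)$.

Since $\langle k^J_b,f_a\rangle=\delta_{ab}$, we have $\Lambda Ac=c$, and
\eqref{Lambda} gives
\begin{equation}\label{lower}
 \|c\|_{s',\tau}\le Cq^{1/p'}\|Ac\|_{s'} .
\end{equation}
In the other direction, for $1<r<\infty$ and $h\in L^{r'}$,
\begin{equation}\label{adjoint}
 \langle h,Ac\rangle=\int(P_Jh)\,\bar c\,d\tau .
\end{equation}
The function $P_Jh\in H^{r'}$ is the Poisson integral of its boundary
values, so \eqref{embed} and M.~Riesz's theorem yield
\begin{equation}\label{upper}
 \|Ac\|_r\le M_r\|c\|_{r,\tau},
\end{equation}
with $M_r$ locally bounded on $(1,\infty)$. Inequalities \eqref{lower} and
\eqref{upper} prove (b).
\end{proof}

This completes the proof of both \cite[Theorem 4.5]{AH} and
\cite[Theorem 1.1]{AH}.

\subsection{The case $s=p$}\label{secend}

For $0<\theta<1$ let
\[
 \gamma(\theta)=\inf\big\{\|Ac\|_{1/\theta}:\ c\text{ finitely supported},\
 \|c\|_{1/\theta,\tau}=1\big\}.
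\]
As $s\uparrow p$, the lower bound \eqref{lower} for $\gamma(1/s')$ decays
more slowly than the distance $1/q$ from $1/s'$ to $1/p'$. The next lemma
shows that $\gamma$ cannot reach zero in this way. It is the $L^r$ case of
Shneiberg's argument \cite{Sh}. Playing a gain linear in the change of
exponent against a slower loss is familiar from elliptic regularity;
compare \cite{IS}.

\begin{lemma}\label{lipschitz}
For each $\theta_0\in(0,1)$ there are $\delta,L>0$ such that
$\gamma(\theta_0)\ge\gamma(\theta)-L|\theta-\theta_0|$ whenever
$|\theta-\theta_0|<\delta$.
\end{lemma}

\begin{proof}
Let $\delta=\frac12\min(\theta_0,1-\theta_0)$, and let $M$ bound $M_r$ for
$|1/r-\theta_0|\le\delta$. Fix $\theta$, and a finitely supported $c$ with
$\|c\|_{1/\theta_0,\tau}=1$. For $0<\Re z<1$ define
\[
 c_z=(\sgn c)\,|c|^{z/\theta_0},\qquad F=Ac_\theta,\qquad
 h_z=\overline{\sgn F}\,\big(|F|/\|F\|_{1/\theta}\big)^{(1-z)/\theta}.
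\]
Here $F$ is bounded, and $F\ne0$ because $\Lambda F=c_\theta$. We have
$\|c_z\|_{1/\Re z,\tau}=1$ and $\|h_z\|_{1/(1-\Re z)}=1$. So the
holomorphic function $\Phi(z)=\int h_z\,Ac_z\,dm$ satisfies
$|\Phi(z)|\le\|Ac_z\|_{1/\Re z}$, which is at most $M$ on the disk
$|z-\theta_0|<\delta$. Also $\Phi(\theta)=\|F\|_{1/\theta}\ge\gamma(\theta)$.
The Schwarz lemma, applied to $\Phi-\Phi(\theta_0)$, now gives
\[
 \|Ac\|_{1/\theta_0}\ge|\Phi(\theta_0)|
 \ge\gamma(\theta)-\frac{2M}\delta|\theta-\theta_0| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sample} for $s=p$]
Take $\theta_0=1/p'$ and $\theta=1/s'=\theta_0-1/q$, with $s<p$ close to
$p$. By Lemma \ref{lipschitz} and \eqref{lower},
\[
 \gamma(1/p')\ge C^{-1}q^{-1/p'}-Lq^{-1}.
\]
This is positive for large $q$, since $p'>1$. Together with \eqref{upper},
it proves (b) at the exponent $p$. Thus $A$ extends to an isomorphic
embedding of $L^{p'}(\tau)$ into $L^{p'}(m)$. By \eqref{adjoint} its
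adjoint is $h\mapsto(P_Jh)|S$, which therefore maps $L^p(m)$ onto
$L^p(\tau)$. This is (a).
\end{proof}

\section{Remarks on the hypotheses}\label{sechyp}

\begin{remark}
The singularity of $I$ was used only to form $I^{\eps/2}$. Section
\ref{secsing} applies unchanged to $J=IE^2$, for any inner functions with
$\sup_S|I|<1$ and $\sup_S|E|<1$. On the other hand, $\eps=0$ is not allowed
in Theorem \ref{sample}. For $p=2$ this is shown by the Paley--Wiener
example of \cite{ScS}, translated off the real axis.
\end{remark}

\begin{remark}\label{misprint}
The unconditionality assertion of \cite[Theorem 1.1]{AH} is printed with
the kernels $k^I_a$ in place of $k^J_a$. This is a misprint. The proof
given there concerns the kernels of $K^{s'}_J$, with $s>1$. Read
literally, the assertion would not involve $\eps$, and its Paley--Wiener
analogue is false by \cite[Corollary 3.3]{AH}.
\end{remark}

\begin{remark}\label{example}
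Theorem \ref{main} fails for general inner $E$. Let $x_n=1-1/n!$, and let
$B$ be the Blaschke product with zeros $x_3,x_5,\dots$. Take $I=E=B$,
$J=B^2$, $p=q=2$, $s=1$ and $a_n=x_{2n}$. From
\[
 1-\Big|\frac{x_j-x_k}{1-x_jx_k}\Big|^2
 \le4\min\Big(\frac{j!}{k!},\frac{k!}{j!}\Big)
\]
we get $J(a_n)\in(0,1)$ and $J(a_n)\to1$.

At $x_{2n+1}$, both $k^B_{a_n}$ and $k^J_{a_n}$ are at least $(2n)!/2$.
Hence their supremum norms are comparable to $\|k_{a_n}\|_\infty=(2n)!$,
which gives (ii). It also follows that
$\|k^B_{a_n}\|_2\ge(2n)!/(2\sqrt{(2n+1)!})\to\infty$. As bounded functions
are dense in $K^2_B$, the normalized kernels tend weakly to zero, and so
they form a Riesz sequence along some subsequence $S$. This gives (i), and
(iii) always holds for $q=2$.

Now let $f\in K^1_J$, $a\in S$ and $j\ge1$. Then
$\langle fJ^j,k_a\rangle=f(a)J(a)^j$ and $\langle f\bar J^j,k_a\rangle=0$.
The partial sums of $\sum_j(J^j-\bar J^j)/j$ are uniformly bounded on
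$\T$, so
\[
 |f(a)|\log\frac1{1-J(a)}\lesssim\|f\|_1\|k_a\|_\infty
 \simeq\|f\|_1\|k^J_a\|_\infty .
\]
Consequently no $\nu\in\ell^1$ for which $\nu_a\log(1-J(a))$ is unbounded
can be interpolated.
\end{remark}

\begin{thebibliography}{Am2}

\bibitem[Al]{Al} A. B. Aleksandrov, \emph{Embedding theorems for
coinvariant subspaces of the shift operator. II}, J. Math. Sci.
\textbf{110} (2002), 2907--2929.

\bibitem[Am1]{Am1} E. Amar, \emph{On linear extension for interpolating
sequences}, Studia Math. \textbf{186} (2008); arXiv:math/0610314.

\bibitem[Am2]{Am2} E. Amar, \emph{A Carleson type condition for
interpolating sequences in the Hardy spaces of the ball of $\mathbb C^n$},
Publ. Mat. \textbf{53} (2009); arXiv:math/0702760.

\bibitem[AB]{AB} E. Amar and A. Bonami, \emph{Mesures de Carleson d'ordre
$\alpha$ et solutions au bord de l'\'equation $\bar\partial$}, Bull. Soc.
Math. France \textbf{107} (1979), 23--48.

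\bibitem[AH]{AH} E. Amar and A. Hartmann, \emph{Uniform minimality,
unconditionality and interpolation in backward shift invariant subspaces},
Ann. Inst. Fourier \textbf{60} (2010), 1871--1903. Statements and their
numbers are cited from arXiv:0901.3501 (January 2009).

\bibitem[Ca]{Ca} L. Carleson, \emph{An interpolation problem for bounded
analytic functions}, Amer. J. Math. \textbf{80} (1958), 921--930.

\bibitem[Ga]{Ga} J. B. Garnett, \emph{Bounded analytic functions},
Academic Press, New York, 1981.

\bibitem[Gau]{Gau} F. Gaunard, \emph{Minimality, (weighted) interpolation
in Paley--Wiener spaces and control theory}, arXiv:1110.1714.

\bibitem[IS]{IS} T. Iwaniec and C. Sbordone, \emph{Weak minima of
variational integrals}, J. Reine Angew. Math. \textbf{454} (1994),
143--161.

\bibitem[ScS]{ScS} A. P. Schuster and K. Seip, \emph{Weak conditions for
interpolation in holomorphic spaces}, Publ. Mat. \textbf{44} (2000),
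277--293.

\bibitem[SS]{SS} H. S. Shapiro and A. L. Shields, \emph{On some
interpolation problems for analytic functions}, Amer. J. Math. \textbf{83}
(1961), 513--532.

\bibitem[Sh]{Sh} I. Ya. Shneiberg, \emph{Spectral properties of linear
operators in interpolation families of Banach spaces}, Mat. Issled.
\textbf{9} (1974), no.~2, 214--229.

\end{thebibliography}

\end{document}
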